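\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{assumption}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\FH}{\mathcal FH}
\newcommand{\pst}{p_{\mathrm{st}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Blow-up of all localized solutions]{Threshold for the blow-up of all nonzero localized solutions of nonlinear Schr\"odinger equations without gauge invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

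\begin{document}

\begin{abstract}
We prove a Schr\"odinger analogue of John's blow-up theorem. In dimensions $N\le5$, every nonzero solution of $i\partial_tu+\frac12\Delta u=|x|^{-b}|u|^p$, $0\le b<\min(2,N)$, with localized initial data blows up in finite time, for all $p>1$ up to and including the Strauss exponent. There is no condition on the size, sign or symmetry of the data. In arbitrary dimension, and for a class of coercive nonlinearities with variable coefficients, the same holds up to the smaller of the Strauss exponent and the Serrin exponent $(N-b)/(N-2)$. This threshold is optimal for the class. The proof shows that a global solution cannot radiate, and then establishes rigidity theorems for nonradiative solutions.
\end{abstract}

\maketitle

\section{Introduction}

We study the initial value problem
\begin{equation}\label{INLS}\tag{INLS}
\begin{cases}
i\partial_tu+\frac12\Delta u=K(t,x)F(u),&(t,x)\in\R\times\R^N,\\
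u(0,x)=u_0(x),
\end{cases}
\end{equation}
for $N\ge1$. The coefficient $K$ is complex-valued and measurable, and satisfies
\begin{equation}\label{Kbound}
c\la x\ra^{-b}\le|K(t,x)|\le C|x|^{-b},\qquad 0\le b<\min(2,N),
\end{equation}
where $\la x\ra=(1+|x|^2)^{1/2}$. The main example is $KF(u)=\mu|x|^{-b}|u|^p$ with $\mu\in\C\setminus\{0\}$, and in particular $KF(u)=|u|^p$.

Miyazaki and Sobajima \cite{MS} and Grira, Miyazaki and Tayachi \cite{GMT} showed that, below the Strauss exponent, a global solution with localized data cannot scatter to a nonzero state. They left open whether there are any nonzero global solutions with such data. We show that there are none, in a range of exponents that is optimal under the following hypotheses.

\begin{assumption}
Let $1<p<1+(4-2b)/N$.
\begin{itemize}
\item[(A1)] $F(0)=0$, and for all $z,w\in\C$,
\[
|F(z)|\ge c|z|^p,\qquad |F(z)-F(w)|\le C(|z|+|w|)^{p-1}|z-w|.
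\]
\item[(A2)] For some $\varphi\in\R$ and $\vartheta\in[0,\pi/2)$, and for a.e.\ $(t,x)$ and all $z\in\C$,
\[
\Re\bigl(e^{i\varphi}K(t,x)F(z)\bigr)\ge\cos\vartheta\,|K(t,x)F(z)|.
\]
\end{itemize}
\end{assumption}

Thus the nonlinear term takes its values in a sector of half-angle $\vartheta$. In the main example, $\vartheta=0$. We set $U(t)=e^{it\Delta/2}$, $\FH^\sigma=\{\phi:\la x\ra^\sigma\phi\in L^2\}$, and
\[
s=\frac{2-b}{p-1}-\frac N2>0,\qquad q=\frac{4(p+1)}{N(p-1)+2b},\qquad r=\frac{N(p+1)}{N-b}.
\]
The space $\FH^s$ is critical for the scaling of the main example.

\begin{defi}[Solution]
A solution on an interval $I\ni0$ is a function $u\in C(I;L^2)\cap L^q_{\rm loc}(I;L^{r,2})$ such that
\[
u(t)=U(t)u_0-i\int_0^tU(t-\tau)K(\tau)F(u(\tau))\,d\tau,\qquad t\in I.
\]
Here $L^{r,2}$ is a Lorentz space.
\end{defi}

Each $u_0\in L^2$ has a unique maximal solution. Its $L^2$ norm tends to infinity at every finite endpoint of the interval of existence, and we then say that it blows up.

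\subsection{Main results}
Let $\pst(b)$ be the positive root of $Np^2-(N+2-2b)p-2=0$, and put
\[
p_F(b)=1+\frac{2-b}N,\qquad
p_*(b)=\begin{cases}\pst(b),&N\le5,\\[1mm] \dfrac{N-b}{N-2},&N\ge6.\end{cases}
\]
We have $p_F(b)<p_*(b)$. For $N\ge3$, $p_*(b)$ is the smaller of the Strauss exponent $\pst(b)$ and the Serrin exponent $(N-b)/(N-2)$.

\begin{thm}[Blow-up of all nonzero localized solutions]\label{main}
Assume \eqref{Kbound}, {\rm(A1)}, {\rm(A2)}, and one of the following:
\begin{itemize}
\item[(i)] $1<p<p_F(b)$ and $u_0\in\FH^s$;
\item[(ii)] $p_F(b)\le p\le p_*(b)$ and $u_0\in L^1\cap L^2$, with $\vartheta<\pi/8$ if $p>p_F(b)$.
\end{itemize}
If $u_0\ne0$, then the solution to \eqref{INLS} blows up in finite time, both forward and backward.
\end{thm}

For the main example with $\pst(b)<p\le1+(4-2b)/N$, all sufficiently small data in $\FH^1$ give global solutions \cite[Corollary 1.8]{GMT}. We therefore obtain a complete dichotomy in low dimensions.

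\begin{cor}[The model equation]\label{cor}
Let $N\le5$, $\mu\ne0$, $0\le b<\min(2,N)$ and $1<p<1+(4-2b)/N$. The equation $i\partial_tu+\frac12\Delta u=\mu|x|^{-b}|u|^p$ has a solution on $[0,\infty)$ with nonzero Schwartz data if and only if $p>\pst(b)$.
\end{cor}

The second theorem shows that the change of threshold at $N=6$ does not come from the method.

\begin{thm}[Global solutions above the Serrin exponent]\label{sharp}
Let $N\ge6$, $(N-b)/(N-2)<p\le\pst(b)$, $F(z)=|z|^p$ and $0<\vartheta<\pi/2$. There is a coefficient $K(t,x)$ satisfying \eqref{Kbound} and {\rm(A2)} for which \eqref{INLS} has a nonzero solution on $[0,\infty)$ with smooth, exponentially decaying data.
\end{thm}

Hence $p_*(b)$ cannot be increased in Theorem \ref{main}, for any $N$ and $b$.

\begin{rem}[The weight in (i)]
Let $b=0$. The function $u=i(1+t+\varepsilon|x|^2)^{-1/(p-1)}$ solves \eqref{INLS} for $t\ge0$ with $F(z)=|z|^p$ and $K=\frac1{p-1}+O(\varepsilon)$. Its initial value lies in $\FH^\sigma$ for every $\sigma<s$, and in $L^1$ if $p<p_F(0)$. So in (i) the weight cannot be lowered, and $\FH^s$ cannot be replaced by $L^1\cap L^2$.
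\end{rem}

\begin{rem}[What remains open]
The coefficient in Theorem \ref{sharp} depends on time. We do not know whether the model equation itself has nonzero localized global solutions when $N\ge6$ and $p_*(b)<p\le\pst(b)$. Nor do we know whether a restriction on $\vartheta$ is needed in (ii).
\end{rem}

\subsection{Examples and comparison with previous works}
The two-scale coefficients and coercive nonlinearities of \cite[Theorem 1.2]{GMT} satisfy \eqref{Kbound}, (A1) and (A2) with $b=b_\infty$. They are therefore all covered when $p\le p_F(b)$. For $K>0$, the whole range $p\le p_*(b)$ is covered if $F\ge0$ satisfies (A1). It is also covered if
\[
F(z)=|z|^p\sum_{n\in\Z}a_ne^{in\arg z},\qquad \sum_n|n||a_n|<\infty,\qquad\sum_{n\ne0}|a_n|<|a_0|\sin\frac\pi8 .
\]

John \cite{John} proved that for $\Box u=|u|^p$ in three space dimensions, with $1<p<1+\sqrt2$, all nonzero smooth compactly supported data lead to blow-up. For the Schr\"odinger equation with nonlinearity $|u|^p$, Ikeda and Wakasugi \cite{IW} obtained blow-up for $p\le1+2/N$ under a sign condition on $\int u_0$. Ikeda and Inui \cite{II} treated $p<1+4/N$, for data with a signed tail that decays too slowly to lie in $\FH^s$; see also \cite{FO}. For $N=3$ and $p=2=\pst(0)$, small localized solutions exist almost globally \cite{GH}. On the circle, Fujiwara and Georgiev \cite{FG} determined all data with global solutions when $p=2$.

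The closest works are \cite{MS,GMT}. They allow arbitrary data in $\FH^s$ and $p<\pst(b)$, but they assume that the solution is global and asymptotically free, and they conclude that the scattering state vanishes. Theorem \ref{main} assumes nothing about the asymptotic behavior and concludes that a global solution itself vanishes.

The proof has three parts. First, a global solution always has a scattering state in the sense of distributions, and this state is zero. Here we use the test-function method \cite{Zhang,IW} and the comparison of two spacetime integrals introduced in \cite{MS}. A special free solution then shows that $KF(u)\in L^1_{t,x}$. Special hypergeometric solutions play a similar role for the wave equation \cite{ISW}.

Second, we prove an $\varepsilon$-regularity lemma for nonradiative solutions. Together with the maximal theorem, it gives $u=0$ when $p_F(b)\le p\le p_*(b)$. This is where the Serrin exponent appears.

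Third, for $p<p_F(b)$ the lemma only shows that $u$ decays at the self-similar rate. We rescale to obtain a nonzero limit with Gaussian decay, and exclude it by unique continuation. This follows the compactness and rigidity scheme of Kenig and Merle \cite{KM}. The use of incoming and outgoing waves and of a superlinear recursion is in the spirit of Killip, Tao and Visan \cite{KTV}. Our Carleman estimate is a version, on an infinite time interval, of the estimates with linear weights in \cite{KS,KPV}; see also \cite{IK}.

Section \ref{sec:pre} contains preliminaries, and Section \ref{sec:rad} proves the absence of radiation. Parts (ii) and (i) of Theorem \ref{main} are proved in Sections \ref{sec:ii} and \ref{sec:i}, and Theorem \ref{sharp} in Section \ref{sec:sharp}. Two lemmas on oscillatory integrals are proved in Appendix \ref{app}.

\section{Preliminaries}\label{sec:pre}

We write $L=i\partial_t+\frac12\Delta$, $\la g,h\ra=\int g\bar h\,dx$, $D_1=-i\partial_{x_1}$ and $a_+=\max(a,0)$. The Fourier transform is unitary.

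\subsection{Exponents}
Put
\[
\gamma=\frac N2-s=N-\frac{2-b}{p-1},\qquad \gamma_1=N+1-b-\frac{Np}2=\gamma+sp-1 .
\]
Then
\[
p\le p_F(b)\iff\gamma\le0,\qquad (N-2)p\le N-b\iff\gamma\le2,\qquad p\le\pst(b)\iff sp\ge1,
\]
and in each equivalence the cases of equality correspond. For $p\le\pst(b)$ we thus have $\gamma\le N/2-1/p$. Since $\pst(b)\le\pst(0)$, this gives
\begin{equation}\label{gammalist}
\gamma<\tfrac14,\quad\gamma<\tfrac23,\quad\gamma\le1,\quad\gamma<\tfrac32,\quad\gamma<2\qquad\text{for }N=1,2,3,4,5,
\end{equation}
respectively. So $\gamma\le2$ whenever $p\le p_*(b)$. If $\gamma\le0$, then $\gamma_1\ge(N-b)/2>0$. Hence
\begin{equation}\label{gamma1}
\gamma_1>\gamma_+\ \text{ if }p<\pst(b),\qquad\gamma_1=\gamma>0\ \text{ if }p=\pst(b).
\end{equation}

\subsection{Strichartz estimates and scaling}
For an interval $I$, let
\[
X(I)=L^q(I;L^{r,2}),\qquad X'(I)=L^{q'}(I;L^{r',2}),
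\]
\[
S(I)=L^\infty(I;L^2)\cap X(I),\qquad Y(I)=L^1(I;L^2)+X'(I).
\]
The pair $(q,r)$ is admissible, that is, $2/q=N/2-N/r$, and $2<q,r<\infty$. We use the dispersive estimate $\|U(t)\|_{L^{r',2}\to L^{r,2}}\lesssim|t|^{-2/q}$ and the Strichartz estimate
\[
\|u\|_{S(I)}+\|u\|_{L^{\tilde q}(I;L^{\tilde r})}\lesssim\|u(t_0)\|_{L^2}+\|Lu\|_{Y(I)},\qquad t_0\in I,
\]
for admissible $(\tilde q,\tilde r)$ with $\tilde q>2$; see \cite{KT} and \cite[Section 2]{GMT}. The pair $(4,\infty)$ for $N=1$ is included, by the Christ--Kiselev lemma. H\"older's inequality in Lorentz spaces gives
\begin{equation}\label{NL}
\bigl\||x|^{-b}|u|^{p-1}v\bigr\|_{X'(I)}\lesssim\bigl(|I|^{s/2}\|u\|_{X(I)}\bigr)^{p-1}\|v\|_{X(I)} .
\end{equation}
By the contraction principle, a solution extends from time $t_0$ to every interval $I\ni t_0$ with $|I|^{s/2}\|u(t_0)\|_{L^2}\le c$, and then $\|u\|_{S(I)}\lesssim\|u(t_0)\|_{L^2}$. This gives the local theory stated in the introduction. Taking $I=[0,t_0]$ with $t_0\to\infty$, we also see that a solution on $[0,\infty)$ satisfies
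\begin{equation}\label{lower}
\liminf_{t\to\infty}t^{s/2}\|u(t)\|_{L^2}>0\qquad\text{if }u_0\ne0 .
\end{equation}

Let $f=Lu$. For $\lambda>0$ define
\[
u_\lambda(t,x)=\lambda^{N/2+s}u(\lambda^2t,\lambda x),\qquad f_\lambda=Lu_\lambda .
\]
This scaling preserves the inequality $|f|\le C|x|^{-b}|u|^p$. On corresponding sets, it multiplies the $S$ norm of $u$ and the $X'$ and $Y$ norms of $f$ by $\lambda^s$, and the $L^1_{t,x}$ norm of $f$ by $\lambda^{-\gamma}$.

The hypotheses of Theorem \ref{main} are invariant under $u(t)\mapsto\overline{u(-t)}$, so we consider only positive times. \emph{In Sections \ref{sec:rad}--\ref{sec:i}, we assume (i) or (ii), we suppose that $u$ is a solution on $[0,\infty)$, and we write $f=KF(u)$.} We must show that $u_0=0$. Note that $u_0\in L^1$ in both cases, since $s>N/2$ in (i).

\section{Absence of radiation}\label{sec:rad}

The goal of this section is the following statement.

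\begin{prop}\label{norad}
We have $f\in L^1((0,\infty)\times\R^N)$, and
\begin{equation}\label{duhamel}
u(t)=i\int_t^\infty U(t-\tau)f(\tau)\,d\tau\quad\text{in }\mathcal S'(\R^N),\qquad t\ge0 .
\end{equation}
\end{prop}

Set $\rho=(t+|x|^2)^{1/2}$ and $\mathcal I(R)=\iint_{\rho\le R}|f|$. Spacetime integrals are taken over $t>0$.

\begin{lem}[Test-function bounds]\label{test}
For $R\ge1$ we have $\mathcal I(R)\lesssim R^{\gamma_+}$. In case {\rm(i)} we also have $\iint_{\rho\ge R}|f|\lesssim R^\gamma$ for all $R>0$.
\end{lem}

\begin{proof}
Let $R\ge1$ and $\psi=\eta(\rho^2/R^2)^n$, where $\eta\in C_0^\infty(\R;[0,1])$ and $n\ge2p'$ is an integer. Then $|\partial_t\psi|+|\Delta\psi|\lesssim R^{-2}\psi^{1/p}$, and $|u|^p\lesssim R^b|f|$ on the support of $\psi$. Testing the equation with $\psi$ and using (A2) and H\"older's inequality, we get
\[
\iint|f|\psi\lesssim\int|u_0|\psi(0)\,dx+R^{-2+\frac bp+\frac{N+2}{p'}}\Bigl(\iint|f|\psi\Bigr)^{1/p}.
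\]
By Young's inequality, $\iint|f|\psi\lesssim\int|u_0|\psi(0)\,dx+R^\gamma$. Taking $\eta=1$ on $[0,1]$ proves the first claim. In case (i), take $\eta=1$ on $[1,4]$ with support in $(0,\infty)$. Then $\int|u_0|\psi(0)\,dx\lesssim R^{N/2-s}=R^\gamma$, and a dyadic sum gives the second claim for $R\ge1$. For $R<1$ it follows from the first claim, since $\gamma<0$.
\end{proof}

For $\phi\in\mathcal S$ we have
\begin{equation}\label{MDFM}
U(t)\phi(x)=(it)^{-N/2}e^{i|x|^2/2t}h_t(x/t),\qquad h_t=\mathcal F\bigl(e^{i|x|^2/2t}\phi\bigr),
\end{equation}
and $h_t\to\widehat\phi$ in $\mathcal S$ as $t\to\infty$. In particular $|U(t)\phi(x)|\le C_\phi\la\rho\ra^{-N/2}$, where $C_\phi$ is a Schwartz seminorm. Since $\gamma_+<N/2$, Lemma \ref{test} shows that
\begin{equation}\label{uplus}
\la u_+,\phi\ra:=\lim_{t\to\infty}\la u(t),U(t)\phi\ra=\la u_0,\phi\ra-i\iint f\,\overline{U(t)\phi}
\end{equation}
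defines a tempered distribution $u_+$.

\begin{lem}[The weak scattering state]\label{weak}
If $p<\pst(b)$, then $u_+=0$. If $p=\pst(b)$, then $\widehat{u_+}$ is a function, and
\begin{equation}\label{endpoint}
\int|\xi|^{-\gamma-b}|\widehat{u_+}(\xi)|^p\,d\xi\lesssim\liminf_{R\to\infty}R^{-\gamma}\mathcal I(R)<\infty .
\end{equation}
\end{lem}

\begin{proof}
Let $w(t,\xi)=(it)^{N/2}e^{-it|\xi|^2/2}u(t,t\xi)$, so that $\la u(t),U(t)\phi\ra=\la w(t),h_t\ra$ by \eqref{MDFM}. For $T,\Lambda\ge1$,
\[
\frac1T\int_T^{2T}\!\!\int_{|\xi|\le\Lambda}|w|^p\,d\xi\,dt\lesssim T^{\frac{Np}2-N-1}(\Lambda T)^b\,\mathcal I(3\Lambda T)\lesssim\Lambda^{b+\gamma_+}T^{\gamma_+-\gamma_1}.
\]
Fix $M>b+\gamma_+$. Summing over dyadic $\Lambda$ gives
\begin{equation}\label{wbound}
\frac1T\int_T^{2T}\!\!\int\la\xi\ra^{-M}|w|^p\,d\xi\,dt\lesssim T^{\gamma_+-\gamma_1}.
\end{equation}
Average $\la w(t),h_t\ra$ over $[T,2T]$, apply H\"older's inequality, and let $T\to\infty$. By \eqref{gamma1}, we obtain $u_+=0$ if $p<\pst(b)$, and $\widehat{u_+}\in L^p(\la\xi\ra^{-M}d\xi)$ if $p=\pst(b)$.

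In the latter case, let $J\subset(0,\infty)$ be a compact interval. By \eqref{uplus} and \eqref{wbound}, $w(R\tau,\xi)$ converges weakly to $\widehat{u_+}(\xi)$ in $L^p(J\times\R^N;\la\xi\ra^{-M}d\tau\,d\xi)$ as $R\to\infty$. Since $N+1-Np/2=\gamma+b$, we have for large $R$
\[
\iint_{\tau\in J,\ \tau|\xi|\le1}\tau^{\gamma+b-1}|w(R\tau,\xi)|^p\,d\xi\,d\tau=R^{-\gamma-b}\iint_{t\in RJ,\ |x|\le R}|u|^p\lesssim R^{-\gamma}\mathcal I(2R).
\]
Use weak lower semicontinuity, let $J$ increase to $(0,\infty)$, and integrate in $\tau$. This proves \eqref{endpoint}.
\end{proof}

When $\gamma>0$ we need a decaying free solution whose values stay in a sector. It is provided by the next lemma, which is proved in Appendix \ref{app}.

\begin{lem}[A sector bound]\label{sector}
Let $p\le p_*(b)$ and $0<\varepsilon<\pi/4$. There are $\alpha,\beta>0$ with $\alpha+\beta=N/2$ and $2\alpha>\gamma$ such that, for all $y\ge0$,
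\[
e^{i\pi\alpha/2}\int_0^1\theta^{\alpha-1}(1-\theta)^{\beta-1}e^{-i\theta y}\,d\theta\in\Sigma:=\Bigl\{ae^{i\omega}:a\ge0,\ -\frac\pi4\le\omega\le\frac\pi2+\varepsilon\Bigr\}.
\]
\end{lem}

\begin{proof}[Proof of Proposition \ref{norad}]
It suffices to show that $f\in L^1$ and $u_+=0$. For $\gamma\le0$ this is contained in Lemmas \ref{test} and \ref{weak}. Let $\gamma>0$, and apply Lemma \ref{sector} with $\varepsilon<\pi/4-2\vartheta$. Set
\[
\phi_\sigma=e^{-|x|^2/2\sigma},\qquad E_\sigma=\overline{U(t)\phi_\sigma}=\Bigl(\frac\sigma{\sigma-it}\Bigr)^{N/2}e^{-\frac{|x|^2}{2(\sigma-it)}},\qquad\Psi=\int_1^\infty E_\sigma\,d\nu(\sigma),
\]
where $d\nu=\sigma^{-N/2}(\sigma-1)^{\beta-1}d\sigma$. Since $2\alpha>\gamma$, we have $\int\sigma^{\gamma/2}d\nu<\infty$. In particular $\Psi$ is bounded and continuous, and $\Psi(0,0)>0$.

We claim that $\Psi$ takes values in $\Sigma$. We have $\Psi(t)=P_{1-it}$, where for $\Re z>0$
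\[
P_z(x)=\int_0^\infty(z+\sigma)^{-N/2}e^{-\frac{|x|^2}{2(z+\sigma)}}\sigma^{\beta-1}d\sigma=z^{-\alpha}\int_0^1\theta^{\alpha-1}(1-\theta)^{\beta-1}e^{-\frac{\theta|x|^2}{2z}}d\theta .
\]
The second equality follows from the substitution $\theta=z/(z+\sigma)$ for $z>0$, and then by analyticity. The first expression shows that $P_{1+z}=e^{\Delta/2}P_z$, and the second allows us to let $z\to-it$ for $t>0$. By Lemma \ref{sector}, $P_{-it}$ takes values in the closed convex cone $\Sigma$. The heat kernel is positive, so the claim follows.

Let $\Psi_R(t,x)=\Psi(t/R^2,x/R)=\int E_{R^2\sigma}\,d\nu$ for $R\ge1$. The product $f\Psi_R$ takes values in a fixed sector of opening $3\pi/4+\varepsilon+2\vartheta<\pi$, and $|\Psi_R|\gtrsim1$ on $\{\rho\le cR\}$. Moreover, $\iint|f||E_\sigma|\lesssim\sigma^{\gamma/2}$ for $\sigma\ge1$, because $|E_\sigma|\lesssim\la\rho/\sqrt\sigma\ra^{-N/2}$. Fubini's theorem and \eqref{uplus} therefore yield
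\begin{equation}\label{key}
\mathcal I(cR)\lesssim\Bigl|\iint f\Psi_R\Bigr|\lesssim\|u_0\|_{L^1}+\int_1^\infty|\la u_+,\phi_{R^2\sigma}\ra|\,d\nu(\sigma).
\end{equation}
Thus $u_+=0$ implies $f\in L^1$, and we are done if $p<\pst(b)$.

If $p=\pst(b)$, then $N-\gamma-b=p\gamma$. By H\"older's inequality and \eqref{endpoint},
\[
|\la u_+,\phi_\sigma\ra|\le\sigma^{N/2}\!\int|\widehat{u_+}|e^{-\sigma|\xi|^2/2}d\xi\lesssim\sigma^{\gamma/2}\Bigl(\int|\xi|^{-\gamma-b}|\widehat{u_+}|^pe^{-\sigma|\xi|^2/2}d\xi\Bigr)^{1/p}=o(\sigma^{\gamma/2})
\]
as $\sigma\to\infty$. Then \eqref{key} gives $\mathcal I(R)=o(R^\gamma)$, and \eqref{endpoint} gives $u_+=0$.
\end{proof}

\section{Proof of Theorem \ref{main} (ii)}\label{sec:ii}

Let $g(t)=\|f(t)\|_{L^1}$. The next lemma turns smallness of $g$ into a Strichartz bound. It holds in both cases (i) and (ii), and it requires no quantitative bound on $\|u(t)\|_{L^2}$.

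\begin{lem}[$\varepsilon$-regularity]\label{epsreg}
There is $\eta>0$ with the following property. Suppose that $0<h_0\le t_*$ and that
\begin{equation}\label{small}
h^{-\gamma/2}\int_{t_*-h}^\infty\Bigl(1+\frac{|\tau-t_*|}h\Bigr)^{-N/2}g(\tau)\,d\tau\le\eta\qquad\text{for all }0<h\le h_0 .
\end{equation}
Then $\|f\|_{Y([t_*-h,\,t_*-h/2])}\le h^{-s/2}$ for all $0<h\le h_0$.
\end{lem}

\begin{proof}
Put $I_h=[t_*-h,t_*-h/2]$ and $Z(h)=h^{s/2}\|f\|_{Y(I_h)}$. We claim that, if $\eta\le1$,
\begin{equation}\label{Zrec}
Z(h)\le C\eta+C\bigl(Z(h)+Z(h/2)\bigr)^p,\qquad0<h\le h_0 .
\end{equation}
We shall use only \eqref{duhamel}, \eqref{small} and $|f|\le C|x|^{-b}|u|^p$, so by scaling we may take $h=1$.

For $t\in I_1$, write $u=u^{\rm far}+u^{\rm near}$ by splitting the integral in \eqref{duhamel} into the parts $\tau>t_*-\frac14$ and $\tau<t_*-\frac14$. The $L^1$--$L^\infty$ dispersive estimate and the Strichartz estimate give
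\[
|u^{\rm far}|\le C_1\eta,\qquad\|u^{\rm near}\|_{X(I_1)}\lesssim Z(1)+Z(1/2).
\]
We divide $I_1\times\R^N$ into three sets.
\begin{itemize}
\item Where $|u|>2C_1\eta$, we have $|u|\le2|u^{\rm near}|$. By \eqref{NL}, the $X'$ norm of $f$ on this set is at most $C(Z(1)+Z(1/2))^p$.
\item Where $|u|\le2C_1\eta$ and $|x|\le1$, the $X'$ norm of $f$ is at most $C\eta^p$, again by \eqref{NL}.
\item Where $|u|\le2C_1\eta$ and $|x|>1$, we have $|f|\lesssim\eta^p$. The $L^1_tL^2_x$ norm of $f$ on this set is at most $C(\eta^p\int_{I_1}g)^{1/2}\lesssim\eta$.
\end{itemize}
This proves \eqref{Zrec}. Since $f\in X'([0,t_*])$, the function $Z$ is continuous and $Z(h)\to0$ as $h\to0$. For small $\eta$, a continuity argument applied to $\sup_{h'\le h}Z(h')$ gives $Z\le2C\eta\le1$ on $(0,h_0]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} {\rm(ii)}]
Here $0\le\gamma\le2$. Given $\varepsilon>0$, use Proposition \ref{norad} to choose $T_0$ such that $g_0=g\one_{(T_0,\infty)}$ has integral at most $\varepsilon$. By the weak $(1,1)$ inequality, the Hardy--Littlewood maximal function of $g_0$ exceeds $\varepsilon$ only on a set of finite measure. Hence there are arbitrarily large $t_*$ such that
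\[
\int_{t_*-h}^{t_*+h}g_0\le\varepsilon\min(1,2h)\le2\varepsilon h^{\gamma/2}\qquad\text{for all }h>0 .
\]
The last inequality uses precisely that $0\le\gamma\le2$. For $h\le h_0:=t_*-T_0$, the left side of \eqref{small} is then at most $C\varepsilon\sum_{j\ge0}2^{j(\gamma-N)/2}$, which is less than $\eta$ if $\varepsilon$ is small. Lemma \ref{epsreg} with $h=h_0$ gives
\[
\|f\|_{Y([T_0,(T_0+t_*)/2])}\le(t_*-T_0)^{-s/2}.
\]
Letting $t_*\to\infty$, we find that $f=0$ for $t>T_0$. By \eqref{duhamel}, $u=0$ for $t>T_0$, and \eqref{lower} forces $u_0=0$.
\end{proof}

\section{Proof of Theorem \ref{main} (i)}\label{sec:i}

In this section $\gamma<0$ and $u_0\in\FH^s$. We suppose that $u_0\ne0$ and seek a contradiction.

\subsection{Self-similar bounds}
Lemma \ref{test} gives $\int_t^\infty g\lesssim t^{\gamma/2}$. Since $\gamma<0$, condition \eqref{small} holds for every $t_*>0$ with $h_0=c_1t_*$, where $c_1>0$ is a small constant. Covering $[T,\infty)$ by a geometric sequence of the intervals in Lemma \ref{epsreg}, we get $\|f\|_{Y([T,\infty))}\lesssim T^{-s/2}$. Then \eqref{duhamel}, the Strichartz estimate and \eqref{NL} give
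\begin{equation}\label{typeI}
\|u\|_{S([T,\infty))}+\|f\|_{X'([T,\infty))}\lesssim T^{-s/2},\qquad T>0 .
\end{equation}
We also have $\iint_{|x|\ge R}|f|\lesssim R^\gamma$ for all $R>0$. Both bounds are scale invariant. Consequently, \emph{Lemmas \ref{ext} and \ref{half} below hold for all the rescaled functions $u_\lambda$, with the same constants.}

\begin{lem}[Exterior nonlinear estimate]\label{ext}
There are $\delta>0$ and $p_1>1$ such that, for all $R\ge1$, all measurable $\Omega\subset[1,2]\times\{|x|\ge R\}$ and all $\phi\in L^2$,
\[
\iint_\Omega|f||U(t)\phi|\lesssim R^{-\delta}\|u\one_\Omega\|_{L^\infty_tL^2_x}^{p_1}\|\phi\|_{L^2}.
\]
\end{lem}

\begin{proof}
Let $m=\|u\one_\Omega\|_{L^\infty_tL^2_x}$. If $p\le2$, then $\|f\one_\Omega\|_{L^\infty_tL^{2/p}_x}\lesssim m^p$. Interpolating with $\|f\one_\Omega\|_{L^1_{t,x}}\lesssim R^\gamma$ gives
\[
\|f\one_\Omega\|_{L^{1/\theta}_tL^\ell_x}\lesssim R^{\gamma\theta}m^{p(1-\theta)},\qquad\frac1\ell=\theta+\frac{(1-\theta)p}2 .
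\]
Since $p<1+2/N$, we can fix $\theta\in(0,\frac12)$ such that $p(1-\theta)>1$ and $\frac12<\frac1\ell<\frac12+\frac1N$. The Strichartz estimate with space exponent $\ell'$ finishes this case.

If $p>2$, then $N=1$ and $p<3$. By \eqref{typeI}, $u$ is bounded in $L^4([1,2];L^\infty)$, so $\|f\one_\Omega\|_{L^4_tL^1_x}\lesssim m^2$. Interpolation gives $\|f\one_\Omega\|_{L^2_tL^1_x}\lesssim R^{\gamma/3}m^{4/3}$, and we use the $L^4_tL^\infty_x$ estimate for $U(t)\phi$.
\end{proof}

\subsection{Decay in half-spaces}
Let $\mathfrak m(\xi)=(2\pi)^{-1/2}\int_{-\infty}^\xi e^{-y^2/2}dy$, so that $\mathfrak m(\xi)+\mathfrak m(-\xi)=1$. The following lemma is proved in Appendix \ref{app}.

\begin{lem}[One-sided propagation]\label{kernel}
For $\sigma\ge0$, the distribution $k_\sigma(z)=\frac1{2\pi}\int_\R\mathfrak m(\xi)e^{iz\xi-i\sigma\xi^2/2}d\xi$ is smooth on $z<0$, and
\[
|k_\sigma(z)|+|k_\sigma'(z)|\lesssim e^{-z^2/(4\la\sigma\ra^2)},\qquad z\le-1 .
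\]
\end{lem}

Fix $\varepsilon\in(0,\frac12)$ with $(1-\varepsilon)^2p_1\ge1$, and write $R'=(1-\varepsilon)R$. The line $x_1=R(1+t)/2$ is tangent to the parabola $x_1=R\sqrt t$ at $t=1$. A free particle that is to the right of this line at $t=1$ stays there either for all later times or for all earlier times. The next lemma is a quantitative form of this observation.

\begin{lem}\label{half}
There is $\kappa>0$ such that, for all large $R$,
\begin{multline}\label{halfest}
\|u(1)\|_{L^2(x_1>R)}\lesssim\|u(0)\|_{L^2(x_1>R/4)}+\sum_{j\in\Z}2^{-js/2}\bigl(2^{|j|/2}R\bigr)^{-\delta}m_j^{p_1}\\
+e^{-\kappa R^2}\Bigl(1+\sup_{t\ge0}\|u(t)\|_{L^2(x_1>R/4)}\Bigr),
\end{multline}
where $m_j=2^{js/2}\sup_{2^j\le t\le2^{j+1}}\|u(t)\|_{L^2(x_1>R'(1+t)/2)}$.
\end{lem}

\begin{proof}
Let $\phi\in C_0^\infty(\{x_1>R\})$ with $\|\phi\|_{L^2}=1$. Set
\[
\psi_\pm(t)=U(t-1)\,\mathfrak m\bigl(\pm(D_1-R/2)\bigr)\phi,\qquad\chi(t,x)=\chi_0\bigl(x_1-R'(1+t)/2\bigr),
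\]
where $\chi_0\in C^\infty(\R;[0,1])$ equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. For large $R$ we have $\phi=\chi(1)(\psi_+(1)+\psi_-(1))$. We use $\psi_+$ for $t\ge1$ and $\psi_-$ for $0\le t\le1$.

Up to a unitary operator in $(x_2,\dots,x_N)$, the function $\psi_+(t)$ is the convolution of $\phi$ in $x_1$ with $e^{iRz/2}k_{t-1}(z-R(t-1)/2)$. The same holds for $\psi_-(t)$ with $\overline{k_{1-t}}$ in place of $k_{t-1}$. When $x\in\operatorname{supp}\nabla\chi(t)$, only arguments of $k$ less than $1-\varepsilon R(1+t)/2\le-\varepsilon R(1+t)/4$ occur. Since
\[
L(\chi\psi_\pm)=(L\chi)\psi_\pm+\partial_{x_1}\chi\,\partial_{x_1}\psi_\pm ,
\]
Lemma \ref{kernel} and Young's inequality give
\[
\|L(\chi\psi_\pm)(t)\|_{L^2}\lesssim R(1+t)e^{-\kappa_0R^2},\qquad\kappa_0=\varepsilon^2/128 .
\]
Put $T_1=e^{\kappa_0R^2/4}$, and integrate the identity
\[
\frac d{dt}\la u,\chi\psi_\pm\ra=-i\la f,\chi\psi_\pm\ra+i\la u,L(\chi\psi_\pm)\ra
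\]
over $[1,T_1]$ for $\psi_+$ and over $[0,1]$ for $\psi_-$. Note that $x_1\ge R/4$ on $\operatorname{supp}\chi$.

The boundary term at $t=0$ gives the first term on the right of \eqref{halfest}. The one at $t=T_1$ is $O(T_1^{-s/2})$ by \eqref{typeI}. The terms containing $L(\chi\psi_\pm)$ contribute at most $CRT_1^2e^{-\kappa_0R^2}\sup_t\|u(t)\|_{L^2(x_1>R/4)}$. Finally, on $\operatorname{supp}\chi\cap\{2^j\le t\le2^{j+1}\}$ we have $2^{-j/2}|x|\ge2^{|j|/2}R/4$. Lemma \ref{ext} for $u_{2^{j/2}}$ bounds the contribution of $f$ on this set by the $j$th term of the sum. Taking the supremum over $\phi$ completes the proof.
\end{proof}

\begin{lem}[Gaussian localization]\label{gauss}
We have
\begin{equation}\label{tail}
\sup_{t\ge0}\|u(t)\|_{L^2(|x|>a)}\lesssim a^{-s},\qquad a>0,
\end{equation}
and, for some $\kappa_1>0$,
\begin{equation}\label{gausslim}
\limsup_{T\to\infty}T^{s/2}\|u(T)\|_{L^2(|x|>R\sqrt T)}\lesssim e^{-\kappa_1R^2},\qquad R>0 .
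\end{equation}
\end{lem}

\begin{proof}
The argument below applies in each of the $2N$ coordinate directions, so we may replace $|x|$ by $x_1$ in both statements.

Let $M(a)=a^s\sup_t\|u(t)\|_{L^2(x_1>a)}$. Given $a,T>0$, put $R=a/\sqrt T$. For large $R$, apply Lemma \ref{half} to $u_{\sqrt T}$ and multiply by $R^s$. Since $m_j\lesssim1$, we may replace $m_j^{p_1}$ by $m_j$. We obtain
\[
a^s\|u(T)\|_{L^2(x_1>a)}\le C+CR^{-\delta}M(a/4)\le C+\tfrac12M(a/4)
\]
whenever $R$ exceeds a constant $R_0$. For $R\le R_0$, the left side is at most $CR_0^s$ by \eqref{typeI}. Thus $M(a)\le C+\frac12M(a/4)$ for all $a>0$. As $u$ is bounded in $L^2$, $M$ is bounded on $(0,1]$. Iteration proves \eqref{tail}.

Now let
\[
A(R)=\limsup_{T\to\infty}T^{s/2}\|u(T)\|_{L^2(x_1>R\sqrt T)},\qquad B(R)=\sup_{\tilde R\ge R}\tilde R^sA(\tilde R).
\]
By \eqref{tail}, $B$ is bounded. Apply Lemma \ref{half} to $u_{\sqrt T}$ with $R$ fixed, and let $T\to\infty$. The first term on the right is $T^{s/2}\|u_0\|_{L^2(x_1>R\sqrt T/4)}$, which tends to zero because $u_0\in\FH^s$.

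To treat the sum, let $\omega_j$ be the minimum of $(1+t)/(2\sqrt t)$ on $[2^j,2^{j+1}]$. Then $\omega_j\ge1$ and $\omega_j\gtrsim2^{|j|/2}$. We have $m_j\lesssim(R\omega_j)^{-s}$ uniformly in $T$ by \eqref{tail}, and
\[
\limsup_{T\to\infty}m_j\le A(R'\omega_j)\le(R'\omega_j)^{-s}B(R').
\]
Since $\sum_j2^{-js/2}\omega_j^{-sp_1}<\infty$, we may pass to the upper limit under the sum. This gives, for large $R$,
\[
B(R)\le CR^{-s(p_1-1)}B\bigl((1-\varepsilon)R\bigr)^{p_1}+\tfrac12e^{-\kappa R^2/2}.
\]
In particular $B(R)\to0$. Choose $R_1$ so large that this inequality holds for $R\ge R_1$, that $CR_1^{-s(p_1-1)}\le\frac12$, and that $B((1-\varepsilon)R_1)\le\frac12$. Then choose $0<\kappa_1\le\kappa/2$ with $e^{-\kappa_1R_1^2}\ge\frac12$. The bound $B(R)\le e^{-\kappa_1R^2}$ holds on $[(1-\varepsilon)R_1,R_1]$. Since $(1-\varepsilon)^2p_1\ge1$, it extends by induction to all larger $R$.
\end{proof}

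\subsection{The rescaled limit}
We say that a function $v$ on $(0,\infty)\times\R^N$ has property $(G_\kappa)$ if
\[
\sup_{T>0}T^{s/2}\bigl\|e^{\kappa|x|^2/t}v\bigr\|_{S([T,2T])}<\infty .
\]
This supremum is invariant under scaling and rotations.

\begin{lem}\label{limit}
There is a nonzero $v\in C((0,\infty);L^2)$ that has $(G_\kappa)$ for some $\kappa>0$ and satisfies $|Lv|\le C|x|^{-b}|v|^p$.
\end{lem}

\begin{proof}
Let $J\subset(0,\infty)$ be a compact interval, and divide it into subintervals of length at most $h$. By \eqref{typeI} and \eqref{NL}, on each subinterval $u_\lambda$ differs from a free solution with bounded $L^2$ norm by $O(h^{s(p-1)/2})$ in $L^\infty_tL^2_x$, uniformly in $\lambda$. Such free solutions are bounded in $L^2_{\rm loc}H^{1/2}_{\rm loc}$ by local smoothing \cite{CS}, and hence are precompact in $L^2_{\rm loc}$ by the Aubin--Lions lemma. The bound \eqref{tail} holds uniformly for all $u_\lambda$. So the family $\{u_\lambda\}$ is precompact in $L^2(J\times\R^N)$.

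Choose $\lambda_n\to\infty$ such that $u_{\lambda_n}\to v$ a.e.\ and in $L^2(J\times\R^N)$ for every $J$. By \eqref{lower}, $v\ne0$. The functions $|x|^{-b}|u_{\lambda_n}|^p$ are bounded in $X'(J)$ and converge a.e., so they converge in $L^1_{\rm loc}$. Therefore $|Lv|\le C|x|^{-b}|v|^p$. The bound \eqref{typeI} passes to $v$ and $Lv$. Hence $v$ satisfies Duhamel's formula and is continuous in $L^2$.

By \eqref{gausslim}, $\|v(t)\|_{L^2(|x|>R\sqrt t)}\lesssim t^{-s/2}e^{-\kappa_1R^2}$. Interpolate this with the Strichartz bound for an admissible pair with $\tilde r>r$. For some $\kappa_2>0$, we get
\[
\|v\one_{|x|>R\sqrt t}\|_{S([T,2T])}\lesssim T^{-s/2}e^{-\kappa_2R^2}.
\]
Summing over $R=0,1,2,\dots$ gives $(G_\kappa)$ for $\kappa<\kappa_2$.
\end{proof}

\subsection{Unique continuation}
We first prove a Carleman estimate in which the only assumption on $v$ at $t=\infty$ is unweighted.

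\begin{lem}[Carleman estimate]\label{carleman}
Let $\lambda,\nu,t_0>0$, $I=[t_0,\infty)$ and $\mathcal W=e^{\lambda(x_1-\nu t)}$. Let $v\in C(I;L^2)$ and $h=Lv$. Suppose that $(1+\mathcal W)v(t)\in L^1\cap L^2$ for every $t\in I$, that $(1+\mathcal W)h\in L^1_{t,x}\cap X'(I)$, and that $\|v(t)\|_{L^2}\to0$ as $t\to\infty$. Then
\[
\|\mathcal Wv\|_{S(I)}\le C\|(\mathcal Wv)(t_0)\|_{L^2}+C\|\mathcal Wh\|_{X'(I)},
\]
with $C$ independent of $\lambda$, $\nu$ and $t_0$.
\end{lem}

\begin{proof}
For $\zeta=\xi+i\lambda'e_1$ with $0\le\lambda'\le\lambda$, Duhamel's formula extends analytically to
\[
e^{it\zeta\cdot\zeta/2}\,\widehat v(t,\zeta)=e^{it_0\zeta\cdot\zeta/2}\,\widehat v(t_0,\zeta)-i\int_{t_0}^te^{i\tau\zeta\cdot\zeta/2}\,\widehat h(\tau,\zeta)\,d\tau .
\]
If $\xi_1\ge\nu$, then $|e^{i\tau\zeta\cdot\zeta/2-ix\cdot\zeta}|=e^{\lambda'(x_1-\tau\xi_1)}\le1+\mathcal W(\tau,x)$. So the right side converges uniformly on this half-strip as $t\to\infty$. The limit is continuous there, and holomorphic in $\zeta_1$ in the interior. It vanishes for $\lambda'=0$, since $\|v(t)\|_{L^2}\to0$. By the reflection principle it vanishes on the whole half-strip, and in particular for $\lambda'=\lambda$.

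We may therefore integrate from infinity for $\xi_1>\nu$, and from $t_0$ for $\xi_1<\nu$. With $V=\mathcal Wv$ and $H=\mathcal Wh$, this reads
\[
V(t)=Q_-(t-t_0)V(t_0)-i\int_{t_0}^tQ_-(t-\tau)H(\tau)\,d\tau+i\int_t^\infty Q_+(t-\tau)H(\tau)\,d\tau,
\]
where
\[
Q_\pm(\sigma)=e^{i\sigma\lambda^2/2}\,U(\sigma)\,e^{-\lambda|\sigma||D_1-\nu|}\,\one_{\pm(D_1-\nu)>0}.
\]
The last two factors are a modulated Poisson integral and a modulated Riesz projection in $x_1$. They commute with $U$, and they are bounded on $L^2$, $L^{r,2}$ and $L^{r',2}$ uniformly in the parameters. The homogeneous Strichartz estimate and its dual control the first term in $S(I)$ and the integrals in $L^\infty(I;L^2)$. Finally, $\|Q_\pm(\sigma)\|_{L^{r',2}\to L^{r,2}}\lesssim|\sigma|^{-2/q}$, so the Hardy--Littlewood--Sobolev inequality controls the integrals in $X(I)$.
\end{proof}

The next proposition contradicts Lemma \ref{limit}, and so completes the proof of Theorem \ref{main}.

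\begin{prop}[Rigidity]
Let $\gamma<0$. If $v\in C((0,\infty);L^2)$ has $(G_\kappa)$ for some $\kappa>0$ and satisfies $|Lv|\le C|x|^{-b}|v|^p$, then $v=0$.
\end{prop}

\begin{proof}
Let $h=Lv$.

\emph{Step 1: $v$ has $(G_\kappa)$ for every $\kappa>0$.} Assume $(G_\kappa)$, and fix $\kappa'\in(\sqrt p\,\kappa,p\kappa)$. By \eqref{NL}, $\|e^{p\kappa|x|^2/t}h\|_{X'([T,2T])}\lesssim T^{-s/2}$. H\"older's inequality, scaling and a dyadic sum give
\[
\|e^{\kappa'|x|^2/t}h\|_{X'([T,\infty))}\lesssim T^{-s/2},\qquad\|e^{\kappa'|x|^2/t}h\|_{L^1([T,\infty)\times\R^N)}\lesssim T^{\gamma/2}.
\]
If $\nu\ge\lambda/(4\kappa')$, then $\mathcal W\le e^{\kappa'|x|^2/t}$, so Lemma \ref{carleman} applies. We take $t_0=\lambda^{-2}$. Then $(G_\kappa)$ gives
\begin{equation}\label{initial}
\|e^{\lambda x_1}v(t_0)\|_{L^2}\lesssim\lambda^s,
\end{equation}
and hence $\|\mathcal Wv\|_{S([t_0,\infty))}\lesssim\lambda^s$. Taking $\nu=\lambda/(4\kappa')$ and rotating, we obtain
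\[
\bigl\|e^{y\cdot x-|y|^2t/(4\kappa')}v\bigr\|_{S([1,2])}\lesssim\la y\ra^s,\qquad y\in\R^N .
\]
For $|y|\le1$ this follows directly from $(G_\kappa)$. Integrate against $e^{-\epsilon|y|^2}dy$ and use Minkowski's inequality. For $1\le t\le2$ and small $\epsilon>0$,
\[
\int e^{y\cdot x-|y|^2(t/(4\kappa')+\epsilon)}dy\gtrsim\exp\Bigl(\frac{|x|^2}{t/\kappa'+4\epsilon}\Bigr)\ge e^{\sqrt p\,\kappa|x|^2/t}.
\]
The constants are the same for every rescaling of $v$, so $v$ has $(G_{\sqrt p\,\kappa})$. Iteration proves the claim.

\emph{Step 2: $v=0$.} Fix $\nu>0$, and put $z=x_1-\nu t$. For $a>0$ define
\[
\Xi(a)=\sum_{j\in\Z}\Bigl(2^{js/2}\|v\one_{z>a}\|_{X([2^j,2^{j+1}])}\Bigr)^{p-1}.
\]
On $\{z>a\}$ we have $|x|^2/t\ge a^2/t+\nu^2t$. Thus $(G_\kappa)$ and dominated convergence show that $\Xi$ is finite and continuous on $(0,\infty)$, and that $\Xi(a)\to0$ as $a\to\infty$.

By Step 1, Lemma \ref{carleman} now applies with this $\nu$ and every $\lambda>0$. Let $I=[\lambda^{-2},\infty)$ and $V=e^{\lambda(z-a)}v$, so that $V\in X(I)$. On $\{z\le a\}$ the weight is at most one, and $\|h\|_{X'(I)}\lesssim\lambda^s$. On $\{z>a\}$ we apply \eqref{NL} on each dyadic time interval. Together with \eqref{initial}, this gives
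\[
\|V\|_{X(I)}\le C\lambda^s+C_2\,\Xi(a)\|V\|_{X(I)},
\]
where $C$ and $C_2$ are independent of $\lambda$ and $a$.

If $C_2\Xi(a)\le\frac12$, then $\|e^{\lambda(z-a)}v\|_{X(I)}\le2C\lambda^s$. Letting $\lambda\to\infty$ shows that $v=0$ on $\{z>a\}$, that is, $\Xi(a)=0$. So $\Xi$ takes no value in $(0,1/(2C_2)]$. Being continuous and tending to zero at infinity, it vanishes identically. Since $a,\nu>0$ are arbitrary, $v=0$ on $\{x_1>0\}$. By reflection, $v=0$ on $\{x_1<0\}$ as well.
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{sec:sharp}

We construct a smooth, nowhere vanishing function $u$ that concentrates at the origin as $t\to\infty$, and then define $K=Lu/|u|^p$. Put $\varrho=|x|$ and
\[
d=(N-2)p+b-N>0,\qquad c_0=\frac2{d(N-2+d)},\qquad\ell(t)=e^{-(p-1)t/d}.
\]

\emph{The outer part.} Let $G$ be the decaying radial solution of $(\frac12\Delta-i)G=0$ on $\R^N\setminus\{0\}$, normalized by $\varrho^{N-2}G\to1$ as $\varrho\to0$. It is a multiple of $\varrho^{1-N/2}\mathsf K_{N/2-1}((1+i)\varrho)$, where $\mathsf K$ is the modified Bessel function. The latter has no zeros in the right half-plane \cite[\S10.42]{NIST}. So $G$ has no zeros, and $|G|$ is comparable to $\varrho^{(1-N)/2}e^{-\varrho}$ for $\varrho\ge1$.

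Let $G_p$ and $I_p$ be the decaying and the regular radial solutions of $(\frac12\Delta-ip)w=0$, normalized by $\varrho^{N-2}G_p\to1$ and $I_p\to1$ at the origin. Their exponential rates at infinity are $-\sqrt p$ and $\sqrt p$. Since $p>\sqrt p$, we can define
\[
W(\varrho)=\frac2{N-2}\int_\varrho^\infty\bigl(G_p(\varrho)I_p(\sigma)-I_p(\varrho)G_p(\sigma)\bigr)\sigma^{N-1-b}|G(\sigma)|^p\,d\sigma .
\]
By variation of constants, $(\frac12\Delta-ip)W=\varrho^{-b}|G|^p$. The formula also shows that $W/G\to0$ at infinity and that $W=c_0\varrho^{2-N-d}(1+o(1))$ at the origin. The asymptotics of $G$ and $W$ at the origin may be differentiated twice, by their differential equations. Set
\[
u_{\rm out}=-e^{-t}G+e^{-pt}W,\qquad\text{so that}\qquad Lu_{\rm out}=|x|^{-b}|e^{-t}G|^p\quad(x\ne0).
\]

\emph{The inner part.} Take a smooth radial function $\psi>0$ that equals $|y|^{-N-d}$ for large $|y|$. Let $\Phi>0$ be the decaying solution of $-\frac12\Delta\Phi=\psi$. For large $|y|$ we have $\Phi=M|y|^{2-N}-c_0|y|^{2-N-d}$ with $M>0$. Replacing $\psi$ by $\lambda^{N+d}\psi(\lambda y)$ multiplies $M$ by $\lambda^d$. So we may assume that
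\[
\Phi(y)=|y|^{2-N}-c_0|y|^{2-N-d},\qquad|y|\ge y_0 .
\]
Positivity of $\Phi$ gives $c_0y_0^{-d}<1$. Let $\chi$ be smooth, equal to $0$ for $|y|\le y_0$ and to $1$ for $|y|\ge2y_0$. Define
\[
u=-\bigl(1-\chi(x/\ell)\bigr)e^{-t}\ell^{2-N}\Phi(x/\ell)+\chi(x/\ell)u_{\rm out}.
\]

\emph{The coefficient.} Since $e^{-pt}=e^{-t}\ell^d$, the function $e^t\ell^{N-2}u(t,\ell y)$ converges to $-\Phi(y)$ in $C^2(\{|y|\le2y_0\})$ as $t\to\infty$, and its time derivative stays bounded. Therefore, uniformly for $|y|\le2y_0$,
\[
e^t\ell^N(Lu)(t,\ell y)\to\psi(y),\qquad e^t\ell^{N-b}|u(t,\ell y)|^p\to\Phi(y)^p .
\]
So on $\{|x|\le2y_0\ell\}$, for large $t$, $|K|$ is comparable to $\ell^{-b}$ and $|\arg K|\le\vartheta$. On this set $\la x\ra^{-b}\le\ell^{-b}\lesssim|x|^{-b}$.

On $\{|x|\ge2y_0\ell\}$ we have $u=-e^{-t}G\,(1-\ell^dW/G)$. The supremum of $|\ell^dW/G|$ over this set tends to $c_0(2y_0)^{-d}<1$. So there, for large $t$, $K$ is positive and comparable to $|x|^{-b}$.

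Thus \eqref{Kbound} and (A2) hold for $t\ge t_1$ if $t_1$ is large. The function $u$ is smooth and decays exponentially in $x$, locally uniformly in $t$. We translate $t_1$ to $0$, and put $K=|x|^{-b}$ for negative times. This proves the theorem.\qed

\appendix
\section{Proofs of the oscillatory integral lemmas}\label{app}

\begin{proof}[Proof of Lemma \ref{sector}]
Let $0<\alpha\le\beta\le2$ and $w(\theta)=\theta^{\alpha-1}(1-\theta)^{\beta-1}$. For $y>0$ set
\[
H(y)=\frac{e^{i\pi\alpha/2}y^\alpha}{\Gamma(\alpha)}\int_0^1w(\theta)e^{-i\theta y}\,d\theta .
\]
For $y\le\pi$, the integral $\int_0^1w(\theta)e^{i(1/2-\theta)y}d\theta$ has argument in $[-y/2,y/2]$. Its imaginary part is nonnegative, since $w(\theta)\ge w(1-\theta)$ for $\theta\le\frac12$. Hence
\begin{equation}\label{smally}
\frac{\pi\alpha-y}2\le\arg H(y)\le\frac{\pi\alpha}2,\qquad0<y\le\pi .
\end{equation}
For $y\ge1$, deform $[0,1]$ into the two rays $\theta=-i\sigma/y$ and $\theta=1-i\sigma/y$, $\sigma>0$. On the first ray use $|(1+i\sigma/y)^{\beta-1}-1|\le|\beta-1|\sigma/y$, and on the second take absolute values. This gives
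\[
|H(y)-1|\le e(y):=\frac{\alpha|\beta-1|}y+\frac{y^{\alpha-\beta}}{\Gamma(\alpha)}\int_0^\infty e^{-\sigma}\sigma^{\beta-1}(1+\sigma)^{(\alpha-1)_+}d\sigma .
\]
The function $e$ is nonincreasing, and for $\alpha\le1$ the integral equals $\Gamma(\beta)$. We choose the parameters as follows.
\[
\begin{array}{c|cccccc}
N&1&2&3&4&5&6\\\hline
\alpha&1/8&1/3&7/12&3/4&1&1\\
\beta&3/8&2/3&11/12&5/4&3/2&2\\
y_1&\pi/2&\pi/2&\pi&\pi&\pi&\pi\\
e(y_1)\le{}&0.59&0.67&0.59&0.55&0.66&0.64
\end{array}
\]
The first four bounds follow from $\Gamma(\beta)/\Gamma(\alpha)\le\alpha^{\beta-\alpha}$, which holds for $0\le\beta-\alpha\le1$ by log-convexity of $\Gamma$. The last two values of $e(y_1)$ are $\frac1{2\pi}+\frac12$ and $\frac2\pi$.

In each case $e(y_1)<\sin(\pi/4)$, so $|\arg H(y)|\le\pi/4$ for $y\ge y_1$. For $y\le y_1$, \eqref{smally} gives $-\pi/4\le\arg H(y)\le\pi\alpha/2$. By \eqref{gammalist}, this proves the lemma for $N\le5$.

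For $N=6$, replace $(\alpha,\beta)=(1,2)$ by $(1+\epsilon,2-\epsilon)$ with $\epsilon>0$ small. Then $2\alpha>2\ge\gamma$, and $e(y_1)<\sin(\pi/4)$ still holds by continuity. For $N>6$, keep this $\alpha$ and increase $\beta$. The integral in the lemma is a positive multiple of
\[
\int_0^y\theta^{\alpha-1}(y-\theta)^{\beta-1}e^{-i\theta}\,d\theta .
\]
Increasing $\beta$ amounts to applying a Riemann--Liouville integral in $y$, up to a positive constant. Its kernel is positive, so it preserves $\Sigma$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{kernel}]
The function $\mathfrak m$ is entire. Integrating along horizontal lines gives
\[
|\mathfrak m(\xi+i\eta)|\le\one_{\xi>0}+e^{(\eta^2-\xi^2)/2}.
\]
Let $z<0$ and $a=|z|/\la\sigma\ra^2$. Insert a factor $e^{-\epsilon\zeta^2}$, move the contour to $\zeta=\xi-i(a+\xi_+/2)$, $\xi\in\R$, and let $\epsilon\to0$. The following bounds show that the resulting integral converges absolutely and is smooth in $z$.

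On this contour, with $\eta=\Im\zeta$, we have $|e^{iz\zeta-i\sigma\zeta^2/2}|=e^{-|z||\eta|+\sigma\xi\eta}$. For $\xi\le0$ the integrand is therefore at most
\[
\exp\Bigl(-\frac{z^2}{2\la\sigma\ra^2}-\frac{(|\xi|-\sigma a)^2}2\Bigr).
\]
For $\xi>0$ we have $\sigma\xi\eta\le0$ and $(\eta^2-\xi^2)/2\le2a^2/3\le2|z|a/3$. So the integrand is at most
\[
2\exp\Bigl(-\frac{z^2}{3\la\sigma\ra^2}-\frac{|z|\xi}2\Bigr).
\]
Differentiation in $z$ on a fixed contour produces a factor $i\zeta$. Since $a$ and $\sigma a$ are at most $|z|/\la\sigma\ra$, integration in $\xi$ gives, for $z\le-1$,
\[
|k_\sigma(z)|+|k_\sigma'(z)|\lesssim\Bigl(1+\frac{|z|}{\la\sigma\ra}\Bigr)e^{-z^2/(3\la\sigma\ra^2)}\lesssim e^{-z^2/(4\la\sigma\ra^2)}.\qedhere
\]
\end{proof}

\end{document}
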